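\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[DOMAINS OF SYMMETRIC OU GENERATORS]
{{\bf SYMMETRIC ORNSTEIN-UHLENBECK GENERATORS}\\
{\bf AND THE HILBERT TRANSFORM}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Chojnowska-Michalik and Goldys
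which identifies the $L^p$-domains of a symmetric Ornstein-Uhlenbeck
operator in a Hilbert space, and of its square root, with Gauss-Sobolev
spaces. The semigroup at time $|t|^2$, $t\in\R^2$, is realized by an
explicit stationary Gaussian field. The Riesz transforms of first and
second order are then Gaussian projections of a single and a double
Hilbert transform along this field. The theorem of M.~Riesz is the only
result of harmonic analysis that is used, and no spectral gap is assumed.
We also give a short proof of the criteria for symmetry of the semigroup.
\end{abstract}
\maketitle
\tableofcontents

\section{INTRODUCTION}
Let $H$ be a real separable Hilbert space and let $Z(t,x)$ be the
Ornstein-Uhlenbeck process defined by
\begin{equation}\label{sde}
dZ=AZ\,dt+Q^{1/2}dW,\qquad Z(0)=x\in H .
\end{equation}
Here $A$ is the generator of a $C_0$-semigroup $(S(t))$, the operator
$Q=Q^*\ge0$ is bounded, and $W$ is a cylindrical Wiener process. Under
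Hypothesis \ref{H} below the process has a Gaussian invariant measure
$\mu$, and $R_t\phi(x)=\E\phi(Z(t,x))$ is a $C_0$-semigroup of
contractions on $L^p(H,\mu)$, $1\le p<\infty$. We write $L$ for its
generator and $\dom_p$ for domains in $L^p(H,\mu)$. The semigroup is called
symmetric if every $R_t$ is selfadjoint in $L^2(H,\mu)$.

Chojnowska-Michalik and Goldys \cite{CG} characterized symmetry in terms of
$A$ and $Q$. In the symmetric case they proved that for $1<p<\infty$
\begin{equation}\label{main}
\dom_p(-L)^{1/2}=\cW_Q^{1,p},\qquad
\dom_p(L)=\cW_Q^{2,p}\cap\cW_{AQ}^{1,p},
\end{equation}
with the Sobolev spaces defined in Section \ref{sdom}. The purpose of this
paper is to prove these results (Theorems 2.4, 2.7 and 3.1 of \cite{CG})
in the same generality by a short and direct argument.

When $A$ is a multiple of the identity, \eqref{main} is Meyer's theorem
\cite{meyer}, and Pisier \cite{pisier} deduced it from the boundedness of
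the Hilbert transform. The proofs known to us for a general drift are
heavier. Shigekawa \cite{shi}, who obtained the first equality, and the
paper \cite{paley}, from which \cite{CG} takes the required norm
inequalities, rely on Littlewood-Paley-Stein theory. Maas and van Neerven
\cite{MvN}, who also treat nonsymmetric operators, use $R$-boundedness and
the $H^\infty$-calculus. The first order estimate can also be obtained with
a Bellman function, see \cite{CD}. For the classical operator, obstacle
problems have recently given dimension-free estimates of weak type $(1,1)$,
hence upper estimates for $1<p\le2$, see \cite{CCLZ}, \cite{GM}.

Our idea is to replace the rotation $x\cos t+y\sin t$ used by Pisier with a
stationary Gaussian field $(X_t)_{t\in\R^2}$ in $H$ such that
\[\E\left(\phi(X_t)\mid X_0\right)=R_{|t|^2}\phi(X_0).\]
The field is a power series in $t$ with independent Gaussian coefficients.
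If $\xi$ is the coefficient that goes with $t_1$, an integration by parts
gives
\[\E\left(\xi\,\phi(X_t)\mid X_0\right)=t_1\,Q^{1/2}DR_{|t|^2}\phi(X_0).\]
Put $t_2=0$ and integrate against $e^{-t_1^2}dt_1/t_1$. The right side
becomes the Riesz transform $\sqrt\pi\,Q^{1/2}D(I-L)^{-1/2}\phi$. The left
side becomes a Gaussian projection of a Hilbert transform of a stationary
process, which is bounded in $L^p$. The two terms containing $t_1t_2$ give
the two Riesz transforms of second order in the same way.

The combination of transference with a Gaussian projection is taken from
\cite{pisier}, and the transference principle is Calder\'on's \cite{cal}.
The scalar version of $(X_t)$ is known as the Bargmann-Fock field, see for
example \cite{BG}. The final duality argument is standard. The contribution
of this paper is the operator-valued field and the representation of all
three Riesz transforms by it, which we have not found in the literature.

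Section \ref{ssym} contains the criteria for symmetry, and Section
\ref{sdom} the proof of \eqref{main}. No result of \cite{CG}, \cite{paley}
or \cite{shi} is used.

We close the introduction with the assumption of \cite{CG}, which is in
force throughout. Put $Q_t=\int_0^tS(s)QS^*(s)\,ds$ for $0\le t\le\infty$.
\begin{hypothesis}\label{H}
The integral $\int_0^\infty\tr\left(S(s)QS^*(s)\right)ds$ is finite and
$\ker Q_\infty=\{0\}$.
\end{hypothesis}
Then $\mu=N(0,Q_\infty)$, $Q_t=Q_\infty-S(t)Q_\infty S^*(t)$, and
\begin{equation}\label{mehler}
R_t\phi(x)=\int_H\phi(S(t)x+y)\,N(0,Q_t)(dy),
\end{equation}
see \cite{DZ}. The same formula defines a $C_0$-semigroup of contractions
on $L^p(H,\mu;E)$ for any separable Hilbert space $E$. The norm of this
space is denoted by $\|\cdot\|_p$, and
$(F,F')_\mu=\int_H\ip F{F'}_E\,d\mu$.

\section{CRITERIA FOR SYMMETRY}\label{ssym}
The theorem below combines Theorems 2.4 and 2.7 of \cite{CG}. The case
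$Q=I$ is due to Zabczyk \cite{zab}; for Banach spaces see \cite{GvN}.

\begin{theorem}\label{tsym}
Each of the following statements implies the others.
\par\noindent
(i) $(R_t)$ is symmetric.
\par\noindent
(ii) $Q$ maps $\dom(A^*)$ into $\dom(A)$, and $AQ=QA^*$ on $\dom(A^*)$.
\par\noindent
(iii) $S(t)Q=QS^*(t)$ for every $t\ge0$.
\par\noindent
(iv) $Q$ is injective, $Q^{1/2}(H)$ is invariant under $(S(t))$, and the
operators $S_Q(t)=Q^{-1/2}S(t)Q^{1/2}$ form a $C_0$-semigroup of
selfadjoint contractions on $H$.
\end{theorem}

\begin{proof}
$(i)\Leftrightarrow(iii)$. Let $\mathcal M$ be the space of bounded
operators $M$ such that $S(t)M=MS^*(t)$ for all $t\ge0$. Start $Z$ with the
law $\mu$. Then $(Z(0),Z(t))$ is a centered Gaussian pair with equal
marginals and cross-covariance $S(t)Q_\infty$. Symmetry of $R_t$ means that
this pair has the same law as $(Z(t),Z(0))$. Thus (i) says that
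$Q_\infty\in\mathcal M$, while (iii) says that $Q\in\mathcal M$. These are
equivalent, because $\mathcal M$ is strongly closed and invariant under
$M\mapsto S(s)MS^*(s)$, and
\[Q_\infty=\int_0^\infty S(s)QS^*(s)\,ds,\qquad
Q=\lim_{s\downarrow0}\frac{Q_\infty-S(s)Q_\infty S^*(s)}s .\]

$(ii)\Leftrightarrow(iii)$. Let $x\in\dom(A^*)$. If (ii) holds, then
$y(t)=QS^*(t)x$ is a classical solution of $y'=Ay$, $y(0)=Qx$, so
$y(t)=S(t)Qx$, and (iii) follows by density. For the converse,
differentiate $S(t)Qx=QS^*(t)x$ at $t=0$.

$(iii)\Rightarrow(iv)$. Fix $x\in H$ and put $g(t)=|Q^{1/2}S^*(t)x|^2$. By
(iii),
\[g\left(\frac{s+t}2\right)=\ip{Q^{1/2}S^*(s)x}{Q^{1/2}S^*(t)x}
\le\frac{g(s)+g(t)}2 .\]
Hence the continuous function $g\ge0$ is convex. Its integral over
$[0,\infty)$ is $\ip{Q_\infty x}x<\infty$, so $g$ is nonincreasing. In
particular $Qx=0$ implies $g=0$ and then $x=0$. Therefore $Q^{1/2}(H)$ is
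dense, and the formula $T(t)Q^{1/2}x=Q^{1/2}S^*(t)x$ defines a
$C_0$-semigroup of contractions on $H$. It is selfadjoint, since
$\ip{T(t)Q^{1/2}x}{Q^{1/2}y}=\ip{QS^*(t)x}y$ is symmetric in $x$ and $y$.
Passing to adjoints we get $Q^{1/2}T(t)=S(t)Q^{1/2}$, which is (iv) with
$S_Q=T$.

$(iv)\Rightarrow(iii)$. The operator $S(t)Q=Q^{1/2}S_Q(t)Q^{1/2}$ is
selfadjoint.
\end{proof}

From now on $(R_t)$ is symmetric, and we write $S_Q(t)=e^{-tB}$ with
$B=B^*\ge0$. Theorem \ref{tsym} gives
\begin{equation}\label{inter}
S(t)Q^{1/2}=Q^{1/2}e^{-tB},\qquad Q^{1/2}S^*(t)=e^{-tB}Q^{1/2},
\end{equation}
and, since $S(s)QS^*(s)=S(2s)Q$,
\begin{equation}\label{cov}
Q_t=\frac12\int_0^{2t}S(u)Q\,du,\qquad
S(a)Q_\infty S^*(b)=\frac12\int_{a+b}^\infty S(u)Q\,du .
\end{equation}
Differentiating the second formulas in \eqref{inter} and \eqref{cov} at
zero, we find that for $k\in\dom(A^*)$
\begin{equation}\label{gen}
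Q^{1/2}k\in\dom(B),\qquad BQ^{1/2}k=-Q^{1/2}A^*k,\qquad
Q_\infty A^*k=-\tfrac12Qk .
\end{equation}
In particular $\ip{-AQk}k=|B^{1/2}Q^{1/2}k|^2\ge0$. As in \cite{CG}, the
root $(-AQ)^{1/2}$ is that of the Friedrichs extension of $-AQ$ from
$\dom(A^*)$, so
\begin{equation}\label{AQ}
|(-AQ)^{1/2}k|=|B^{1/2}Q^{1/2}k|,\qquad k\in\dom(A^*).
\end{equation}

\section{DOMAINS OF THE GENERATOR AND OF ITS SQUARE ROOT}\label{sdom}
Let $1<p<\infty$ and $q=p/(p-1)$. Let $\cP$ be the space of polynomials in
the functions $\ip\cdot k$, $k\in\dom(A^*)$. By polarization this is the
space $\cP(K)$ of \cite{CG}. It is dense in $L^p(H,\mu)$, because
cylindrical polynomials are dense there and $\dom(A^*)$ is dense in $H$.
For $\phi\in\cP$, with $D$ the Fr\'echet derivative, put
\[\cD_1\phi=Q^{1/2}D\phi,\qquad \cD_2\phi=Q^{1/2}D^2\phi\,Q^{1/2},\qquad
\cD_3\phi=(2B)^{1/2}Q^{1/2}D\phi .\]
The function $\cD_j\phi$ takes values in $E_j$, where $E_1=E_3=H$ and
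$E_2=H\otimes H$ is the space of Hilbert-Schmidt operators. The spaces
$\cW_Q^{1,p}$, $\cW_Q^{2,p}$ and $\cW_{AQ}^{1,p}$ are the completions of
$\cP$ in the norms given by
\begin{gather*}
\|\phi\|_{1,p,Q}^p=\|\phi\|_p^p+\|\cD_1\phi\|_p^p,\qquad
\|\phi\|_{2,p,Q}^p=\|\phi\|_{1,p,Q}^p+\|\cD_2\phi\|_p^p,\\
\|\phi\|_{1,p,AQ}^p=\|\phi\|_p^p+\|(-AQ)^{1/2}D\phi\|_p^p .
\end{gather*}
By \eqref{AQ}, $\|\cD_3\phi\|_p=\sqrt2\,\|(-AQ)^{1/2}D\phi\|_p$.

\begin{theorem}\label{tmain}
Let $(R_t)$ be symmetric and $1<p<\infty$. Then the natural maps of
$\cW_Q^{1,p}$, $\cW_Q^{2,p}$ and $\cW_{AQ}^{1,p}$ into $L^p(H,\mu)$ are
injective, and
\[\dom_p(-L)^{1/2}=\cW_Q^{1,p},\qquad
\dom_p(L)=\cW_Q^{2,p}\cap\cW_{AQ}^{1,p}.\]
On these spaces, with constants depending only on $p$,
\[\|(I-L)^{1/2}\phi\|_p\asymp\|\phi\|_{1,p,Q},\qquad
\|(I-L)\phi\|_p\asymp\|\phi\|_{2,p,Q}+\|\phi\|_{1,p,AQ}.\]
\end{theorem}

We use two textbook results. The first is the theorem of M.~Riesz: the
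Hilbert transform has a finite norm $h_p$ on complex $L^p(\R)$. The second
holds for the generator of any contraction $C_0$-semigroup, see
\cite[Chapter 3]{haase}: the operator
\[G=(I-L)^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty s^{-1/2}e^{-s}R_s\,ds\]
is an injective contraction with range $\dom_p(-L)^{1/2}$, and
$G^2=(I-L)^{-1}$. Substituting $s=t^2$ we may write
\begin{equation}\label{G}
G^n=\pi^{-n/2}\int_{\R^n}e^{-|t|^2}R_{|t|^2}\,dt,\qquad n=1,2 .
\end{equation}

\subsection{Identities on Polynomials}
Let $U_1(s)=U_3(s)=e^{-sB}R_s$ and $U_2(s)F=e^{-sB}(R_sF)e^{-sB}$. These
are $C_0$-semigroups of contractions on $L^p(H,\mu;E_j)$. Put also
\[\bD_1\phi=\left(\phi,\tfrac1{\sqrt2}\cD_1\phi\right),\qquad
\bD_2\phi=\left(\phi,\cD_1\phi,\tfrac12\cD_2\phi,\tfrac12\cD_3\phi\right),\]
with values in the Hilbert sums $\R\oplus E_1$ and
$\R\oplus E_1\oplus E_2\oplus E_3$. The next lemma is standard.

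\begin{lemma}\label{lpoly}
The space $\cP$ is invariant under $(R_s)$ and is a core for $L$ in
$L^p(H,\mu)$. For $\phi,\psi\in\cP$,
\begin{gather}
\cD_jR_s\phi=U_j(s)\cD_j\phi,\qquad j=1,2,3,\label{comm}\\
(\phi,(I-L)\psi)_\mu=(\bD_1\phi,\bD_1\psi)_\mu,\label{e1}\\
((I-L)\phi,(I-L)\psi)_\mu=(\bD_2\phi,\bD_2\psi)_\mu .\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi(x)=P(\ip x{k_1},\dots,\ip x{k_m})$ with $k_i\in\dom(A^*)$. By
\eqref{mehler}, $R_s\phi(x)$ is a fixed polynomial in the quantities
$\ip x{S^*(s)k_i}$ and $\ip{Q_sk_i}{k_l}$. Hence $R_s\phi\in\cP$, and
differentiation at $s=0$ shows that $\phi\in\dom_p(L)$ and
\[L\phi(x)=\tfrac12\tr(QD^2\phi(x))+\ip x{A^*D\phi(x)} .\]
A dense invariant subspace of the domain of a generator is a core.
Differentiating \eqref{mehler} in $x$ and using \eqref{inter} we obtain
\eqref{comm}.

Apply the Gaussian integration by parts formula
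$\int\ip xh\chi\,d\mu=\int\ip{Q_\infty h}{D\chi}\,d\mu$ with $h=A^*k_i$ and
$\chi=\psi\,\partial_iP$, and sum over $i$. Since
$Q_\infty A^*k_i=-\frac12Qk_i$, the result is
\begin{equation}\label{form}
(L\phi,\psi)_\mu=-\tfrac12(\cD_1\phi,\cD_1\psi)_\mu ,
\end{equation}
and \eqref{e1} follows. Now replace $\psi$ by $R_s\psi$ in \eqref{form},
use \eqref{comm}, and differentiate at $s=0$. This is allowed because
$\cD_1\psi$ is a finite sum of elements of $\cP$ multiplied by vectors of
$\dom(B)$. Applying \eqref{form} once more, componentwise, we get
\begin{align*}
(L\phi,L\psi)_\mu
&=\tfrac12(\cD_1\phi,B\cD_1\psi)_\mu-\tfrac12(\cD_1\phi,L\cD_1\psi)_\mu\\
&=\tfrac14(\cD_3\phi,\cD_3\psi)_\mu+\tfrac14(\cD_2\phi,\cD_2\psi)_\mu .
\end{align*}
Together with \eqref{form} this proves \eqref{e2}.
\end{proof}

\subsection{A Stationary Gaussian Field}
Let $\alpha=(\alpha_1,\alpha_2)$ run through the nonzero pairs of
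nonnegative integers, with the usual meaning of $|\alpha|$, $\alpha!$ and
$t^\alpha$. Let $\xi_\alpha$ be independent standard cylindrical Gaussian
vectors in $H$, defined on a probability space $(\Omega,\mathbb P)$ with
expectation $\E$. Thus the variables $\xi_\alpha(h)$, $h\in H$, are jointly
Gaussian and centered, with
$\E\,\xi_\alpha(h)\xi_\beta(k)=\delta_{\alpha\beta}\ip hk$. For $t\in\R^2$
define the bounded selfadjoint operators
\[M_\alpha(t)=\frac{t^\alpha}{\sqrt{\alpha!}}\,
(2B)^{(|\alpha|-1)/2}e^{-|t|^2B},\qquad M_\alpha(0)=0,\]
and, on the probability space $(H\times\Omega,\mu\otimes\mathbb P)$, the
field
\begin{equation}\label{field}
X_t(x,\omega)=S(|t|^2)x+Y_t(\omega),\qquad
Y_t=\sum_{\alpha\ne0}Q^{1/2}M_\alpha(t)\xi_\alpha .
\end{equation}

\begin{lemma}\label{lfield}
The series $Y_t$ converges in $L^2(\Omega;H)$ and has the law
$N(0,Q_{|t|^2})$. The field $(X_t)$ is centered, Gaussian and stationary,
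and each $X_t$ has the law $\mu$. For $\phi\in\cP$ the map
$t\mapsto\phi(X_t)$ is continuous into $L^p(H\times\Omega)$.
\end{lemma}

\begin{proof}
For $\lambda\ge0$ and $s,t\in\R^2$, summing the exponential series gives
\[\sum_{\alpha\ne0}\frac{t^\alpha s^\alpha}{\alpha!}
(2\lambda)^{|\alpha|-1}e^{-(|t|^2+|s|^2)\lambda}
=\frac12\int_{|t-s|^2}^{|t|^2+|s|^2}e^{-u\lambda}\,du ,\]
where the integral is oriented. By the case $s=t$ and the Cauchy-Schwarz
inequality, the partial sums are bounded by $|s|\,|t|$. The spectral
theorem and \eqref{inter} therefore yield, with strong convergence,
\[\sum_{\alpha\ne0}Q^{1/2}M_\alpha(t)M_\alpha(s)Q^{1/2}
=\frac12\int_{|t-s|^2}^{|t|^2+|s|^2}S(u)Q\,du .\]
For $s=t$ this is the trace class operator $Q_{|t|^2}$, by \eqref{cov}, and
the first assertion follows. For general $s,t$ it is the cross-covariance
of $Y_t$ and $Y_s$. Adding $S(|t|^2)Q_\infty S^*(|s|^2)$ and using
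\eqref{cov} again, we see that the cross-covariance of $X_t$ and $X_s$ is
\[\frac12\int_{|t-s|^2}^\infty S(u)Q\,du=S(|t-s|^2)Q_\infty .\]
It is a strongly continuous function of $t-s$, equal to $Q_\infty$ at zero.
So the field is stationary with marginals $\mu$. Each $\ip{X_t}k$ is
continuous in $L^2$ and, being Gaussian, in every $L^r$, $r<\infty$. The
last assertion follows by H\"older's inequality.
\end{proof}

Let $\gamma$ be the $L^r$-norm of a standard normal variable, where
$r=\max(q,2)$. Define linear maps $\theta_j:E_j\to L^q(\Omega)$ by
\[\theta_1h=\xi_{10}(h),\qquad
\theta_2(h\otimes k)=\xi_{10}(h)\xi_{01}(k),\qquad
\theta_3h=\xi_{11}(h).\]
Clearly $\|\theta_1\|,\|\theta_3\|\le\gamma$. Also
$\|\theta_2\|\le\gamma^2$. Indeed, for a finite sum
$M=\sum_ih_i\otimes e_i$ with orthonormal $e_i$, conditioning on $\xi_{10}$
gives
\[\|\theta_2M\|_{L^r}
=\gamma\Big\|\sum_i\xi_{10}(h_i)^2\Big\|_{L^{r/2}}^{1/2}
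\le\gamma^2\Big(\sum_i|h_i|^2\Big)^{1/2}=\gamma^2\|M\|_{HS}.\]
Applying the adjoint $\theta_j^*$ for each fixed $x$, we obtain the
Gaussian projections
\[\Pi_j:L^p(H\times\Omega)\to L^p(H,\mu;E_j),\qquad
\ip{\Pi_jF(x)}e=\E\left(F(x,\cdot)\,\theta_je\right),\]
with $\|\Pi_1\|,\|\Pi_3\|\le\gamma$ and $\|\Pi_2\|\le\gamma^2$. The whole
proof rests on the following identities.

\begin{lemma}\label{lkey}
For $\phi\in\cP$ and $t\in\R^2$,
\begin{equation}\label{key}
\Pi_1[\phi(X_t)]=t_1\,\cD_1R_{|t|^2}\phi,\qquad
\Pi_j[\phi(X_t)]=t_1t_2\,\cD_jR_{|t|^2}\phi,\quad j=2,3 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and put $\tau=|t|^2$. We have
$\E\,\xi_\alpha(h)Y_t=Q^{1/2}M_\alpha(t)h$, and $Y_t$ has the law
$N(0,Q_\tau)$. Gaussian integration by parts and \eqref{mehler} give
\[\E\,\xi_\alpha(h)\phi(X_t)=\E\ip{D\phi(X_t)}{Q^{1/2}M_\alpha(t)h}
=\ip{M_\alpha(t)R_\tau\cD_1\phi(x)}h .\]
Since $\xi_{10}(h)$ and $\xi_{01}(k)$ are independent, two integrations by
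parts give likewise
\[\E\,\xi_{10}(h)\xi_{01}(k)\phi(X_t)
=\ip{R_\tau\cD_2\phi(x)\,M_{10}(t)h}{M_{01}(t)k} .\]
It remains to insert $M_{10}(t)=t_1e^{-\tau B}$,
$M_{01}(t)=t_2e^{-\tau B}$ and $M_{11}(t)=t_1t_2(2B)^{1/2}e^{-\tau B}$,
and to use \eqref{comm}.
\end{proof}

\begin{corollary}\label{cclos}
The operators $\cD_j$ are closable in $L^p(H,\mu)$. Hence the three Sobolev
spaces embed injectively in $L^p(H,\mu)$. Moreover, $\cP$ is dense in
$\cW_Q^{2,p}\cap\cW_{AQ}^{1,p}$ for the sum of the two norms.
\end{corollary}

\begin{proof}
By \eqref{key} with $t_1=t_2$, for each $s>0$ we have
$\|\cD_jR_s\phi\|_p\le C(s,p)\|\phi\|_p$ on $\cP$. If $\phi_m\in\cP$,
$\phi_m\to0$ and $\cD_j\phi_m\to F$ in $L^p$, then
$U_j(s)F=\lim_m\cD_jR_s\phi_m=0$. Letting $s\downarrow0$ we get $F=0$,
which proves closability. We keep the symbols $\cD_j$ for the closures;
\eqref{comm} remains true on their domains.

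Let $\phi$ belong to the intersection, and choose $\phi_m\in\cP$ converging
to $\phi$ in $L^p$. By the estimate above $R_s\phi_m\to R_s\phi$ in both
Sobolev spaces. By \eqref{comm}, $R_s\phi\to\phi$ in both as
$s\downarrow0$.
\end{proof}

\subsection{Boundedness of the Riesz Transforms}
For $k\in L^1(\R^n)$ let $N(k)$ be the norm of convolution with $k$ on
$L^p(\R^n)$. We recall Calder\'on's transference argument \cite{cal}.

\begin{lemma}\label{ltrans}
Let $(F_t)_{t\in\R^n}$ be a real stationary process which is continuous in
$L^p$. Then for $k\in L^1(\R^n)$
\[\Big\|\int_{\R^n}k(t)F_t\,dt\Big\|_{L^p}\le N(k)\,\|F_0\|_{L^p}.\]
\end{lemma}

\begin{proof}
Both sides are continuous in $k\in L^1$, so we may assume that $k$ vanishes
outside $[-a,a]^n$. Take a jointly measurable version of $F$. The law of
$J_s=\int k(t)F_{s+t}\,dt$ does not depend on $s$. For $s\in[-b,b]^n$ this
integral involves only the path of $F$ on $[-a-b,a+b]^n$. Applying the
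convolution bound to each such path and taking expectations, we get
\[(2b)^n\|J_0\|_{L^p}^p\le N(k)^p(2a+2b)^n\|F_0\|_{L^p}^p .\]
Now let $b\to\infty$.
\end{proof}

\begin{proposition}\label{priesz}
The operator $G$ maps $L^p(H,\mu)$ into $\cW_Q^{1,p}$, and $G^2$ maps it
into $\cW_Q^{2,p}\cap\cW_{AQ}^{1,p}$. With $c_p=\sqrt\pi\,\gamma h_p$,
\[\|\cD_1G\phi\|_p\le c_p\|\phi\|_p,\qquad
\|\cD_jG^2\phi\|_p\le c_p^2\|\phi\|_p,\quad j=2,3 .\]
\end{proposition}

\begin{proof}
For $\varepsilon>0$ and $u\in\R$ put
\[k_\varepsilon(u)=e^{-u^2}\frac u{u^2+\varepsilon^2}.\]
Convolution with $u/(u^2+\varepsilon^2)$ is $\pi$ times the Hilbert
transform followed by a Poisson average, so its norm is at most $\pi h_p$.
Multiplying a kernel by $e^{iau}$ does not change this norm, and $e^{-u^2}$
is an average of the functions $e^{iau}$, $a\in\R$. Thus
$N(k_\varepsilon)\le\pi h_p$. Applying this in each variable, we get
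$N(k_\varepsilon\otimes k_\varepsilon)\le(\pi h_p)^2$.

Let $\phi\in\cP$. By \eqref{comm}, the map $s\mapsto R_s\phi$ is bounded
and continuous into each of the three Sobolev spaces. So the integrals
\eqref{G}, applied to $\phi$, converge in these spaces. For $u\neq0$ the
function $uk_\varepsilon(u)$ increases to $e^{-u^2}$ as
$\varepsilon\downarrow0$. Dominated convergence and \eqref{key} now give,
with limits in $L^p$,
\begin{align*}
\cD_1G\phi&=\lim_{\varepsilon\downarrow0}\frac1{\sqrt\pi}\,
\Pi_1\int_\R k_\varepsilon(u)\,\phi(X_{(u,0)})\,du,\\
\cD_jG^2\phi&=\lim_{\varepsilon\downarrow0}\frac1\pi\,
\Pi_j\int_{\R^2}k_\varepsilon(t_1)k_\varepsilon(t_2)\,\phi(X_t)\,dt,
\qquad j=2,3 .
\end{align*}
By Lemmas \ref{lfield} and \ref{ltrans}, the two integrals have
$L^p$-norms at most $\pi h_p\|\phi\|_p$ and $(\pi h_p)^2\|\phi\|_p$
respectively. The bounds on $\Pi_j$, with $\gamma\ge1$, give the stated
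estimates on $\cP$. Since $\cP$ is dense and the Sobolev spaces are
complete and embedded in $L^p(H,\mu)$, the first estimate shows that $G$,
and hence $G^2$, is bounded from $L^p(H,\mu)$ into $\cW_Q^{1,p}$. The
assertions on $\cD_2G^2$ and $\cD_3G^2$ extend by density in the same way.
\end{proof}

\subsection{Conclusion of the Proof}
\begin{proof}[Proof of Theorem \ref{tmain}]
Put $V_1=\cW_Q^{1,p}$ and $V_2=\cW_Q^{2,p}\cap\cW_{AQ}^{1,p}$, and let
$n\in\{1,2\}$. By Corollary \ref{cclos}, $V_n\subset L^p(H,\mu)$ and $\cP$
is dense in $V_n$. The norm of $V_n$ is equivalent to $\|\bD_n\phi\|_p$.
Proposition \ref{priesz} says that the range of $G^n$ is contained in
$V_n$, and that $\bD_nG^n$ is bounded on $L^p$ by a constant $C_p$
depending only on $p$. It remains to prove the opposite inclusion and
estimate.

We use Proposition \ref{priesz} for the exponent $q$. It shows that $\bD_1$
and $\bD_2$ are continuous on $\dom_q(L)$ for the graph norm. Since $\cP$
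is a core, \eqref{e1} and \eqref{e2} hold for $\phi\in\cP$ and all
$\psi\in\dom_q(L)$. Given $g\in L^q(H,\mu)$, take $\psi=G^2g$ in \eqref{e1}
and $\psi=G^4g$ in \eqref{e2}. By \eqref{G} the operator $G$ is symmetric
for the pairing of $L^p$ with $L^q$, so in both cases
\begin{equation}\label{dual}
(\phi,g)_\mu=(\bD_n\phi,\bD_nG^{2n}g)_\mu .
\end{equation}
By density \eqref{dual} holds for all $\phi\in V_n$. For such $\phi$ put
\[f=(\bD_nG^n)^*\,\bD_n\phi\in L^p(H,\mu),\]
where the adjoint is that of the bounded operator $\bD_nG^n$ on
$L^q(H,\mu)$. Then \eqref{dual} reads
$(\phi,g)_\mu=(f,G^ng)_\mu=(G^nf,g)_\mu$ for every $g$. Hence $\phi=G^nf$
belongs to the range of $G^n$, and
\[\|(I-L)^{n/2}\phi\|_p=\|f\|_p\le C_q\|\bD_n\phi\|_p .\qedhere\]
\end{proof}

\begin{remark}
The field \eqref{field} is needed because the direct analogue of Pisier's
rotation does not give a function of $L$. Suppose that $B$ is diagonal with
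eigenvalues $\lambda_i$, and rotate the $i$-th coordinate with the
frequency $\sqrt{2\lambda_i}$. After averaging, a Hermite polynomial of
degrees $(n_i)$ is multiplied by
$\prod_i\cos^{n_i}(u\sqrt{2\lambda_i})$. In general this factor is not
determined by the eigenvalue $\sum_in_i\lambda_i$ of $-L$. For the process
$X_{(u,0)}$ the factor is $\exp(-u^2\sum_in_i\lambda_i)$, which is.
\end{remark}

\end{document}
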